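\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\hhat}{\widehat{h}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\tor}{tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Ghioca's Lehmer inequality for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with better constants, of Ghioca's bounds for the
heights and the torsion of a Drinfeld module in terms of its number of bad
places. The local analysis reduces to comparing one coefficient in the identity
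$g(X+y)=g(X)+g(y)$. We also recover his Mordell-Weil theorems, including the
one over the perfect closure, which needs no further height estimate.
\end{abstract}

\maketitle

\section{Introduction}

Lehmer's problem \cite{Leh} asks whether the degree of a nonzero algebraic
number times its height stays away from $0$ once roots of unity are excluded.
Denis \cite{Den} attached a canonical height to each Drinfeld module, and the
same question can be asked for its non-torsion points. Ghioca
\cite[Theorem 4.15]{Ghi} found a lower bound which depends on the number of
places of bad reduction and is valid over any field with a sum formula. From it
he deduced structure theorems which extend those of Poonen \cite{Poo} and Wang
\cite{Wan} to certain infinitely generated fields. Our purpose is to simplify
the proof of this lower bound.

Throughout, $q$ is a power of a prime $p$, and $A$ is the ring of functions
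regular outside one closed point of a smooth projective curve over $\F_q$. For
a field $K\supset\F_q$, we write $K^{\alg}$ for an algebraic closure, $K^{\per}$
for the perfect closure, and $K\{\tau\}$ for the ring of polynomials
$\sum a_iX^{q^i}$ over $K$ under addition and composition. We fix a Drinfeld
module $\phi:A\to K\{\tau\}$, of generic or of finite characteristic (see
\cite{Goss}). It makes every field $L\supset K$ into an $A$-module $\phi(L)$. We
also fix a non-constant $t\in A$ and write
$$\phi_t(X)=\sum_{i=0}^r a_iX^{q^i},\qquad a_r\ne0,\quad r\ge1.$$

The proof in \cite{Ghi} uses the Newton polygon of $\phi_t$ to list the
valuations and angular components at which the terms of $\phi_t$ can cancel. A
case analysis bounds the height away from this list, and a filtration bounds the
dimension of a space of points which stay on it. For the perfect closure the
argument is carried out again with a longer list. Ingram \cite{IngD} developed
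this method over global function fields and obtained a bound that grows with the
height of the $j$-invariant. His proof uses two successive estimates for points
where no cancellation occurs, followed by an iterated selection among discs
about the roots of $\phi_t$. See also \cite{IngJ} for the torsion.

We replace this local analysis by Lemma~\ref{L:root}, which says that at a bad
place every point of small local height is close to a root of $\phi_t$ (of
$\phi_{t^2}$, if $q^r=2$). One application of the pigeonhole principle and one
of the sum formula then give Theorem~\ref{T:main}. This is Ghioca's theorem with
$r^2$ improved to $r$ in the bound for the torsion, and $r^3$ improved to $r^2$
in the exponent of the bound for the height.

The plan of trapping points in a few small discs and then applying the sum
formula to a difference comes from polynomial dynamics. Benedetto
\cite[Lemma 4.3 and Theorem A]{Ben} used it for points of height zero. Ingram
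\cite{IngZ} used it for points of small height under $z^d+c$, with discs centered
at the roots, and he too passes to the second iterate in degree $2$. Related
arguments appear in \cite{Bak} and \cite{Loo}. What we add is that for an
additive polynomial a single coefficient gives the radius of the discs, with no
separability assumption and with enough precision for all the height bounds of
\cite{Ghi}. We do not aim at the refinements of \cite{IngD}, nor at the better
asymptotic bounds which longer arguments give over function fields of curves
(\cite[Remark 5.2]{Ben}, \cite{BoGa}).

Section~\ref{S:heights} fixes the definitions and Section~\ref{S:lehmer}
contains the whole proof of the main theorem. The last two sections derive the
structure theorems. Statements of \cite{Ghi} are numbered as in the arXiv
version, and none of them is used in our proofs.

\section{Valuations and heights}
\label{S:heights}

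We keep the terminology of \cite{Ghi}. Let $L$ be a field containing $K$.

\begin{definition}
A \emph{good set of valuations} on $L$ is a set $U$ of valuations with value
group $\mathbb{Z}$, each given a real degree $d(v)>0$, such that every
$x\in L^*$ has $v(x)=0$ for almost all $v\in U$ and satisfies the \emph{sum
formula}
$$\sum_{v\in U}d(v)v(x)=0.$$
The \emph{field of constants} $C(U)$ consists of $0$ and the elements which are
units at every $v\in U$.
\end{definition}

By the sum formula, an element which is integral at every $v\in U$ lies in
$C(U)$.

For $v\in U$ put $h_v(x)=d(v)\max\{0,-v(x)\}$. As in \cite{Poo}, the local and
global heights of $x\in L$ are
$$\hhat_v(x)=\lim_{k\to\infty}q^{-rk}h_v(\phi_{t^k}(x)),\qquad
\hhat(x)=\sum_{v\in U}\hhat_v(x).$$
For each non-constant $P\in L[X]$ the function $h_v\circ P-\deg(P)h_v$ is bounded
on $L$. Taking $P=\phi_t$ shows that the limit exists. Taking $P=\phi_a$, which
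commutes with $\phi_t$, shows that
\begin{equation}
\label{E:scale}
\hhat_v(\phi_a(x))=\deg(\phi_a)\,\hhat_v(x)\qquad(a\in A\setminus\{0\}).
\end{equation}
In particular $\hhat_v$ vanishes on torsion points. Since $\hhat_v-h_v$ is
bounded, \eqref{E:scale} also shows that $\hhat_v$ does not depend on $t$. For
nonzero $b\in\F_q[t]$ the factor in \eqref{E:scale} is $q^{r\deg b}$, where
$\deg b$ is the degree in $t$. The definition gives
$\hhat_v(x+y)\le\hhat_v(x)+\hhat_v(y)$. It also gives $\hhat_v(x)=0$ when $x$ and
all the $a_i$ are integral at $v$, so the sum defining $\hhat(x)$ is finite.

The next notion is needed only for the applications.

\begin{definition}
Let $U$ be a good set on $K$. For a finite extension $L/K$, let $U_L$ be the set
of normalized valuations $w$ of $L$ lying over some $v\in U$, with
$d(w)=f(w|v)d(v)/[L:K]$. We call $U$ \emph{coherent} if, for every such $L$, the
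set $U_L$ is good and $\sum_{w|v}e(w|v)f(w|v)=[L:K]$ for all $v\in U$. Here $e$
is the ramification index and $f$ is the residue degree.
\end{definition}

If $U$ is coherent, then so is each $U_L$ (see \cite[(18.1)]{End}). The identity
$\sum_{w|v}d(w)e(w|v)=d(v)$ then shows that $\hhat(x)$ is unchanged by finite
extensions of the field, so that $\hhat$ is defined on $K^{\alg}$.

\section{The Lehmer inequality}
\label{S:lehmer}

In this section $\phi_t$ is monic and $U$ is a good set of valuations on a field
$L\supset K$. A place $v\in U$ is of \emph{good reduction} if every $\phi_a$ with
$a\ne0$ has $v$-integral coefficients and a $v$-unit as leading coefficient. Let
$S\subset U$ be the set of the other places, those of \emph{bad reduction}, and
put
$$\mu_v=-\min_{0\le i\le r}v(a_i)\in\mathbb{Z}_{\ge0}.$$

\begin{lemma}
\label{L:bad}
We have $S=\{v\in U\mid \mu_v>0\}$. In particular, $S$ is finite.
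\end{lemma}

\begin{proof}
If $\mu_v>0$, then $v\in S$ by definition. Let $\mu_v=0$ and
$a\in A\setminus\{0\}$. As $A/aA$ is finite, $a$ divides $t^j-t^k$ for some
$j>k$. So the roots of $\phi_a$ are roots of the monic $v$-integral polynomial
$\phi_{t^j-t^k}$, and they are integral at $v$. The leading coefficient $c$ of
$\phi_a$ is a unit, because $\phi_a\phi_t=\phi_t\phi_a$ gives $c=c^{q^r}$. Hence
$\phi_a$ has $v$-integral coefficients, and $v\notin S$.
\end{proof}

We set
$$\rho=\begin{cases}r&\text{if }q^r>2,\\ 2&\text{if }q^r=2,\end{cases}
\qquad\qquad\kappa=q^{-2r-r\rho|S|}.$$

\begin{theorem}
\label{T:main}
Assume that $\phi_t$ is monic, and let $x\in L$.

a) If $S=\emptyset$, then $x\in C(U)$, or $\hhat_v(x)\ge d(v)$ for some $v\in U$.

b) If $S\ne\emptyset$, then either $\phi_b(x)=0$ for some nonzero $b\in\F_q[t]$
of degree at most $\rho|S|$, or both of the following hold:
\begin{gather}
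\hhat_v(x)>\kappa\,d(v)\quad\text{for some }v\in U,\label{E:local}\\
\hhat(x)>\kappa\min_{v\in S}\mu_vd(v).\label{E:global}
\end{gather}
Thus every torsion point satisfies the first alternative, and every non-torsion
point satisfies the second.
\end{theorem}

\begin{remark}
Theorem 4.15 of \cite{Ghi} is this statement without \eqref{E:global} and with
$rN_\phi$ in place of $\rho$. There $N_\phi=2$ for the Carlitz module over
$\F_2[t]$, which is the case $q^r=2$, and $N_\phi=r$ otherwise. Since
$\rho\le rN_\phi$, Theorem~\ref{T:main} contains it.
\end{remark}

For the proof, let $g=\phi_t$ if $q^r>2$, and let
$g=\phi_{t^2}=X^4+(a_0^2+a_0)X^2+a_0^2X$ if $q^r=2$. Then
$g=\sum_{i=0}^{\rho}c_iX^{q^i}$ is monic of degree $D=q^\rho\ge3$. Put
$m_v=-\min_iv(c_i)$. We have $m_v=\mu_v$ in the first case and $m_v=2\mu_v$ in
the second, so in both cases
\begin{equation}
\label{E:compare}
\frac{m_v}{2D}\ge\frac{\mu_v}{q^{2r}}.
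\end{equation}
We first record the usual computation of the height of a large point.

\begin{lemma}
\label{L:large}
Let $v\in U$ and $z\in L$. If $v(z)<-m_v/2$, then $\hhat_v(z)=-d(v)v(z)$.
Consequently, $\hhat_v=h_v$ for $v\notin S$.
\end{lemma}

\begin{proof}
For $i<\rho$ the integer $D-q^i$ is at least $D/2>1$, so
$$v(c_iz^{q^i})-v(z^D)\ge-m_v-2v(z)>0.$$
Thus $v(g(z))=Dv(z)<-m_v/2$, and iterating gives the first claim. If
$v\notin S$, then $m_v=0$. So the first claim covers every $z$ with $v(z)<0$,
while $\hhat_v(z)=0$ if $v(z)\ge0$.
\end{proof}

We now fix an extension to $L^{\alg}$ of each $v\in S$.

\begin{lemma}
\label{L:root}
Let $v\in S$ and $y\in L$. If $\hhat_v(y)\le d(v)m_v/(2D)$, then
$v(y-\xi)\ge m_v/D$ for some root $\xi\in L^{\alg}$ of $g$.
\end{lemma}

\begin{proof}
We may assume $g(y)\ne0$. By \eqref{E:scale} we have
$\hhat_v(g(y))\le d(v)m_v/2$, so $v(g(y))\ge-m_v/2$ by Lemma~\ref{L:large}. Let
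$\xi_1,\dots,\xi_D$ be the roots of $g$, listed with multiplicity, and let
$\delta=\max_jv(y-\xi_j)$. Since $g$ is additive,
$$g(X)+g(y)=g(X+y)=\prod_{j=1}^D\bigl(X+(y-\xi_j)\bigr).$$
Choose $i$ with $v(c_i)=-m_v$. As $m_v>0$ and $g$ is monic, $q^i\le D/2$. The
identity above expresses $c_i$ as a sum of terms, each obtained by deleting $q^i$
factors from the product $\prod_j(y-\xi_j)=g(y)$. Hence
$$-m_v=v(c_i)\ge v(g(y))-q^i\delta\ge-\frac{m_v}{2}-q^i\delta,$$
and so $\delta\ge m_v/(2q^i)\ge m_v/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
a) If $x\notin C(U)$, then $v(x)\le-1$ for some $v\in U$, and
$\hhat_v(x)\ge d(v)$ by Lemma~\ref{L:large}.

b) Put $n=\rho|S|$, and assume that no nonzero $b\in\F_q[t]$ of degree at most
$n$ kills $x$. If $\hhat_v(x)>\kappa\mu_vd(v)$ for some $v\in S$, then
\eqref{E:local} and \eqref{E:global} hold. Otherwise \eqref{E:scale} and
\eqref{E:compare} give
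$$\hhat_v(\phi_b(x))\le q^{rn}\kappa\mu_vd(v)\le\frac{d(v)m_v}{2D}$$
for all $v\in S$ and all $b\in\F_q[t]$ of degree at most $n$, including $b=0$.
Lemma~\ref{L:root} therefore assigns to each of these $q^{n+1}$ polynomials a
tuple $(\xi_v)_{v\in S}$ of roots of $g$ with $v(\phi_b(x)-\xi_v)\ge m_v/D$.

There are at most $D^{|S|}=q^n$ tuples, so two distinct polynomials receive the
same one. Let $b$ be their difference. Then $y=\phi_b(x)$ is nonzero, and
$v(y)\ge m_v/D$ for all $v\in S$. By \eqref{E:scale}, Lemma~\ref{L:large} and
the sum formula,
$$q^{rn}\sum_{v\notin S}\hhat_v(x)\ \ge\ \sum_{v\notin S}\hhat_v(y)
\ \ge\ -\sum_{v\notin S}d(v)v(y)\ =\ \sum_{v\in S}d(v)v(y)
\ \ge\ \sum_{v\in S}\frac{d(v)m_v}{D}.$$
With \eqref{E:compare} this gives
$$\sum_{v\notin S}\hhat_v(x)\ge2\kappa\sum_{v\in S}\mu_vd(v)>0,$$
which proves \eqref{E:global}. It also shows that $\hhat_v(x)>0$ for some
$v\notin S$. At such a place $\hhat_v(x)=h_v(x)\ge d(v)$, which proves
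\eqref{E:local}.
\end{proof}

To put the theorem in the shape of Lehmer's problem, let $K$ be a finite
extension of the rational function field $K_0=F(x_1,\dots,x_k)$, where $F$ is
finite and $k\ge1$. We use the heights coming from the standard coherent good set
$U$ on $K_0$, given by the prime divisors of $\mathbb{P}^k_F$ and their degrees.
The following contains \cite[Theorems 4.4 and 4.5]{Ghi}.

\begin{corollary}
Assume that $\phi_t$ is monic. Let $x\in K^{\alg}$ be non-torsion, and let $s$ be
the number of bad places in $U_{K(x)}$. Then for some $w\in U_{K(x)}$,
$$\hhat(x)\ge\hhat_w(x)>q^{-2r-r\rho s}d(w)\ge\frac{q^{-2r-r\rho s}}{[K(x):K_0]}.$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:main} to $L=K(x)$. If $s=0$, the finite field $C(U_L)$ is a
submodule of $\phi(L)$, so it does not contain $x$.
\end{proof}

\begin{example}
For $|S|=1$ the degree $\rho|S|$ is optimal for all $q$ and $r$. Take
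$A=\F_q[t]$, $L=\F_{q^r}(z)$ with all its places, and
$\phi_t=X^{q^r}+(c-z^{q^r-1})X$, where $\F_q(c)=\F_{q^r}$. Only the pole of $z$ is
bad. On $\F_{q^r}z$ the map $\phi_t$ is multiplication by $c$, so the annihilator
of $z$ has degree $r$. For $q^r=2$ we have the familiar example of the point $1$
of the Carlitz module over $\F_2(t)$, whose annihilator is $(t^2+t)$.
\end{example}

\section{Mordell-Weil theorems over fields with a sum formula}
\label{S:MW}

We no longer assume that $\phi_t$ is monic. For nonzero $\gamma\in K^{\alg}$, let
$\phi^{(\gamma)}$ be the Drinfeld module $a\mapsto\gamma^{-1}\phi_a\gamma$. One
says that $\phi$ has \emph{positive relative modular transcendence degree} over a
subfield $F$ of $K$ if no $\phi^{(\gamma)}$ has all its coefficients algebraic
over $F$.

\begin{theorem}[{\cite[Theorem 5.7]{Ghi}}]
\label{T:MW}
Let $U$ be a coherent good set on a countable field $K$, and let $\phi$ have
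positive relative modular transcendence degree over $C(U)$. Then the torsion
submodule of $\phi(K)$ is finite and has a complement which is free of rank
$\aleph_0$.
\end{theorem}

An $A$-module is \emph{tame} if its submodules of finite rank are finitely
generated. We quote one purely algebraic result.

\begin{Fact}[{\cite[Proposition 10]{Poo}}]
\label{F:Poonen}
If $M$ is a tame $A$-module of rank $\aleph_0$, then $M_{\tor}$ is finite and $M$
is the direct sum of $M_{\tor}$ and a free module of rank $\aleph_0$.
\end{Fact}

In \cite{Ghi} tameness is obtained by descent. We use instead the classical
argument that a discrete subgroup of a finite-dimensional space is finitely
generated.

\begin{lemma}
\label{L:tame}
Let $M$ be an $A$-module with finite torsion. Suppose that
$h:M\to\mathbb{R}_{\ge0}$ is subadditive, that $h(bx)=q^{r\deg b}h(x)$ for all
nonzero $b\in\F_q[t]$, and that $h\ge c$ outside $M_{\tor}$ for some $c>0$. Then
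$M$ is tame.
\end{lemma}

\begin{proof}
We may assume that $M$ has finite rank, and must show that it is finitely
generated. Since $A$ is finite over $R=\F_q[t]$, the module $M$ has finite rank
over $R$, and its torsion over $R$ is $M_{\tor}$. Choose $e_1,\dots,e_k\in M$
forming a basis of $M\otimes_R\F_q(t)$, and let $\lambda_i(x)\in\F_q(t)$ be the
coordinates of $x\in M$. For a suitable nonzero $b\in R$ we have
$b\lambda_i(x)\in R$ and $bx=\sum_i(b\lambda_i(x))e_i$. Therefore
$$h(x)\le\sum_iq^{r\deg\lambda_i(x)}h(e_i).$$
Fix $m\ge1$ with $q^{-rm}\sum_ih(e_i)<c$. Expand the $\lambda_i(x)$ in
$\F_q((1/t))$ and record the coefficients of $t^{-1},\dots,t^{-m}$. This defines
an additive map $M\to\F_q^{mk}$. If $x$ is in its kernel, subtract an element of
$N=\sum_iRe_i$ to remove the polynomial parts of the coordinates. The result has
$h<c$, so it is torsion. Hence the finitely generated $R$-module $N+M_{\tor}$ has
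finite index in $M$.
\end{proof}

\begin{lemma}
\label{L:infinite}
If $U$ is a nonempty good set on $K$, then $\phi(K)$ is not generated by $C(U)$
together with finitely many elements.
\end{lemma}

\begin{proof}
Take $z\in K$ with a pole in $U$. For each monic irreducible $P\in\F_q[X]$, the
element $P(z)$ has a pole in $U$, hence a zero. At such a zero $z$ is integral,
so by B\'ezout's identity distinct $P$ give distinct zeros. Thus $U$ is infinite.
Given finitely many elements of $K$, we can therefore find $v\in U$ at which they
are integral, and at which the coefficients of $\phi_a$ are integral for $a$ in a
finite set of generators of the $\F_q$-algebra $A$. The valuation ring of $v$ is
a proper submodule which contains $C(U)$ and the given elements.
\end{proof}

\begin{lemma}
\label{L:nonempty}
Let $U$ be a coherent good set on $K$, and let $\phi$ have positive relative
modular transcendence degree over $C(U)$. Then each $\phi^{(\gamma)}$ has a place
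of bad reduction in $U_{K(\gamma)}$.
\end{lemma}

\begin{proof}
Otherwise each coefficient of each $\phi^{(\gamma)}_a$ is integral at all places
above each $v\in U$. Its minimal polynomial over $K$ is then integral at every
$v\in U$, and so has coefficients in $C(U)$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MW}]
Choose $\gamma$ with $\gamma^{q^r-1}a_r=1$, and put $\psi=\phi^{(\gamma)}$ and
$K'=K(\gamma)$. Then $\psi_t$ is monic. By Lemma~\ref{L:nonempty},
Theorem~\ref{T:main} b) applies to $\psi$ over $K'$. The torsion points of
$\psi(K')$ are thus roots of finitely many nonzero polynomials, and
\eqref{E:global} bounds the height of the other points away from $0$. By
Lemma~\ref{L:tame}, $\psi(K')$ is tame. So is $\phi(K)$, which embeds in it by
$x\mapsto\gamma^{-1}x$. By Lemma~\ref{L:infinite}, $\phi(K)$ is not finitely
generated. Being tame and countable, it has rank $\aleph_0$, and
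Fact~\ref{F:Poonen} applies.
\end{proof}

Drinfeld modules with constant coefficients are treated in the same way.

\begin{theorem}[{\cite[Theorem 5.13]{Ghi}}]
Let $\phi$ be defined over a countable algebraically closed field $F$, and let
$K\ne F$ be a finitely generated extension of $F$. Then $\phi(F)$ has a
complement in $\phi(K)$ which is free of rank $\aleph_0$.
\end{theorem}

\begin{proof}
After conjugating over $F$, we may assume that $\phi_t$ is monic. The prime
divisors of a normal projective model of $K/F$, with their projective degrees,
form a good set $U$ with $C(U)=F$ and all $d(v)\ge1$. No place is bad, so
$\hhat=\sum_vh_v$ by Lemma~\ref{L:large}. This function descends to
$M=\phi(K)/\phi(F)$ and is at least $1$ on nonzero classes. Hence $M$ is
torsion-free by \eqref{E:scale}, tame by Lemma~\ref{L:tame}, and of rank
$\aleph_0$ by countability and Lemma~\ref{L:infinite}. By Fact~\ref{F:Poonen} it
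is free, so the projection $\phi(K)\to M$ splits.
\end{proof}

\section{Passing to the perfect closure}

In this section $U$ is a coherent good set on $K$, and $\phi$ has positive
relative modular transcendence degree over $C(U)$. The point is that the right
side of \eqref{E:global} does not change in a purely inseparable extension.

\begin{theorem}
\label{T:per}
The module $\phi(K^{\per})$ has finite torsion, and the heights of its
non-torsion points are bounded below by a positive constant. If $\phi_t$ is monic
and $S\subset U$ is the set of bad places, then $S\ne\emptyset$ and every
non-torsion $x\in K^{\per}$ satisfies
$$\hhat(x)>q^{-2r-r\rho|S|}\min_{v\in S}d(v).$$
\end{theorem}

This contains \cite[Theorems 6.6 and 6.7]{Ghi}, where the exponent is
$-3r-4r(r+1)^2|S|$.

\begin{proof}
Suppose first that $\phi_t$ is monic. Lemma~\ref{L:nonempty} gives
$S\ne\emptyset$. Let $x\in K^{\per}$ and $L=K(x)$. Exactly one $w\in U_L$ lies
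over each $v\in U$, and coherence gives $d(w)e(w|v)=d(v)$. Hence
$\mu_wd(w)=\mu_vd(v)$, and $U_L$ has exactly $|S|$ bad places. By
Theorem~\ref{T:main} b) over $L$, either $x$ satisfies the stated inequality, or
it is a root of one of the finitely many $\phi_b$ with $b\in\F_q[t]$ nonzero of
degree at most $\rho|S|$.

In general, take $\gamma$, $\psi$ and $K'$ as in the proof of
Theorem~\ref{T:MW}. The argument above used only that $\phi_t$ is monic and that
there is a bad place, so it applies to $\psi$ over $K'$. The map
$x\mapsto\gamma^{-1}x$ embeds $\phi(K^{\per})$ in $\psi((K')^{\per})$. It
preserves heights, because $\psi_{t^k}(\gamma^{-1}x)=\gamma^{-1}\phi_{t^k}(x)$
and the factor $\gamma^{-1}$ does not affect the limit defining a local height.
\end{proof}

\begin{corollary}[{\cite[Theorem 6.10]{Ghi}}]
If $K$ is countable, then the conclusion of Theorem~\ref{T:MW} also holds for
$\phi(K^{\per})$.
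\end{corollary}

\begin{proof}
The module is tame by Theorem~\ref{T:per} and Lemma~\ref{L:tame}. It is countable
and contains $\phi(K)$, so its rank is $\aleph_0$. Now apply Fact~\ref{F:Poonen}.
\end{proof}

\end{document}
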